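\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Complete Set of Weak Basis Textures for Hermitian Quark Mass Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which texture zeros of two hermitian quark mass matrices can be produced by a weak basis transformation for all masses and mixings. All 66 textures with two zeros can be so produced, exactly 164 of the 220 with three zeros, and none with four. For hierarchical masses, each zero beyond the third, wherever it is placed, forces one more mixing angle to have sine at most $\sqrt{m_u/m_c+m_c/m_t}+\sqrt{m_d/m_s+m_s/m_b}$. The resulting bounds on CP violation have optimal exponents. The results are exact and use neither a naturalness condition nor a fit.
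\end{abstract}

\section{Introduction}

The quark masses and the CKM matrix are well measured, but they do not determine the mass matrices from which they arise. A search for a minimal set of mass matrices must therefore separate the features that reflect a choice of basis from those that carry physics. For texture zeros, this separation has been approached in three ways.

The first, which goes back to Fritzsch \cite{fritzsch}, is to impose zeros and compare with the data. Hermitian textures with four zeros have been surveyed in this way \cite{ckw,zhou}, as have general and symmetric textures \cite{lg}. Such surveys test one texture at a time, at the measured point.

The second is to create zeros by weak basis (WB) transformations. Fritzsch and Xing \cite{fx} removed the $(1,3)$ element of both matrices. Baillargeon et al.\ \cite{bbhl} obtained all hermitian textures with three off-diagonal zeros. Branco, Emmanuel-Costa and Gonz\'alez Felipe \cite{beg} identified the WB form with both $(1,1)$ elements and one $(1,3)$ element zero, solving the equations for special mixing matrices and in numerical examples; see also \cite{es}. They also showed that the Fritzsch-like four zero texture is not a WB choice, while their parameter count leaves room for four WB zeros in other positions. Forms differing from the Fritzsch-like texture by one $(1,1)$ element were studied in \cite{verma}. Three is commonly quoted as the largest number of WB zeros \cite{giraldo}, but we know of no proof covering all positions, and of no complete list. The non-hermitian problem, which has more freedom, is treated in \cite{eg,jqd}.

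The third, due to Sharma, Ahuja and collaborators \cite{sa,sfag}, adds a naturalness condition. Starting from the two zero form of \cite{fx}, they find numerically that both $(1,1)$ elements are redundant. Among four categories of parallel four zero textures, they then single out the Fritzsch-like one as the minimal viable set.

In the present work we carry out the reduction of the most general mass matrices exactly, and for every placement of the zeros. Theorem~\ref{T1} lists all textures to which arbitrary mass matrices can be reduced. Those with three zeros form sixteen classes. Three of these involve one matrix only, and four are the forms of \cite{bbhl,beg,verma}; we have not found the other nine in the literature. Theorem~\ref{T2} shows what any further zero implies. It is a texture independent counterpart of relations such as $|V_{us}|\simeq\sqrt{m_d/m_s}$ \cite{gst}.

\section{Methodology}

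Without loss of generality the mass matrices are hermitian. We call them $A$ and $B$; either may be the up type matrix. They have the form
\begin{equation}
A=\sum_i \pm m_i\,v_iv_i^\dagger,\qquad B=\sum_j \pm n_j\,w_jw_j^\dagger,\qquad V_{ij}=\ip{v_i}{w_j},
\end{equation}
with masses $0<m_1<m_2<m_3$ and $0<n_1<n_2<n_3$. The six signs are unphysical and may be chosen freely. We write $A^{(k)}$ for the choice in which the $k$-th eigenvalue is positive and the other two are negative, and likewise $B^{(k)}$.

A weak basis is an orthonormal basis $e_1,e_2,e_3$, in which $A_{ab}=\ip{e_a}{Ae_b}$. A \emph{texture} is a set of positions, among the twelve independent elements of $A$ and $B$, that are required to vanish. The other elements are unrestricted. A texture is \emph{universal} if, for all masses and all unitary $V$, it is realized by some choice of signs and basis.

A unit vector $x$ is \emph{isotropic} for $A$ if $\ip{x}{Ax}=0$. We use the notation
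\[
x_i=\ip{v_i}{x},\qquad y_i=m_i|x_i|^2,\qquad h_a=|\ip{e_a}{v_3}|,
\]
\[
\epsilon_1=m_1/m_2,\qquad \epsilon_2=m_2/m_3,\qquad \rho_A=\sqrt{\epsilon_1+\epsilon_2},
\]
and define $\rho_B$ similarly. Thus $x$ is isotropic for $A^{(k)}$ exactly when $y_k$ is the sum of the other two $y_i$.

The part of $A$ orthogonal to $v_3$ has norm $m_2$. Hence
\begin{equation}\label{basic}
A_{ab}=0\quad\Longrightarrow\quad h_ah_b\le\epsilon_2\sqrt{(1-h_a^2)(1-h_b^2)}
\quad\Longrightarrow\quad \min(h_a,h_b)^2\le\frac{\epsilon_2}{1+\epsilon_2},
\end{equation}
where $a=b$ is allowed.

Three lemmas supply the WB zeros.

\begin{lemma}\label{L1}
Let $S$ be a connected set of rays in $\mathbb C^3$ which contains, for each $j$, a ray orthogonal to $w_j$. Then $S$ contains a ray isotropic for some $B^{(k)}$.
\end{lemma}

\begin{proof}
Take $x\in S$ with $x\perp w_3$. Then $\ip{x}{B^{(1)}x}=-\ip{x}{B^{(2)}x}$, so $\ip{x}{B^{(k)}x}\ge0$ for $k=1$ or $k=2$. For this $k$, take $x'\in S$ with $x'\perp w_k$. Then $\ip{x'}{B^{(k)}x'}<0$. Since $S$ is connected, the form vanishes somewhere on $S$.
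\end{proof}

\begin{lemma}\label{L2}
For some $k$ and $l$, the matrices $A^{(k)}$ and $B^{(l)}$ have a common isotropic vector.
\end{lemma}

\begin{proof}
Let $N_k$ be the set of rays isotropic for $A^{(k)}$. Normalizing $x_k=m_k^{-1/2}$ shows that $N_k$ is a three-sphere. Any two of these spheres meet, in the rays with two $y_i$ equal and the third zero. So $N=N_1\cup N_2\cup N_3$ is connected.

The rays in the plane $w_j^\perp$ form a connected set, which contains a ray orthogonal to any given vector. Lemma~\ref{L1}, applied to $A$, shows that this set meets $N$. Hence $S=N$ satisfies the hypothesis of Lemma~\ref{L1} for $B$.
\end{proof}

\begin{lemma}\label{L3}
Suppose that $A$, with fixed signs, has a given set of zeros in every basis of a continuous family $e_1(s),e_2(s),e_3(s)$, $0\le s\le\pi/2$. Suppose also that
\[
e_a(0)\parallel v,\qquad e_a(\pi/2)\perp v
\]
for some index $a$ and some unit eigenvector $v$ of $A$. Then, for each $b$, the zeros of $A$ can be realized together with $B_{ab}=0$.
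\end{lemma}

\begin{proof}
The unitary matrix $D_\theta=1+(e^{i\theta}-1)vv^\dagger$ commutes with $A$. So $A$ has the given zeros in all the bases $D_\theta e_c(s)$, $c=1,2,3$.

Let $b=a$. For any vector $w$ we have $\ip{w}{D_\theta e_a(s)}=\alpha(s)+\beta(s)e^{i\theta}$, where $\alpha(0)=0$ and $\beta(\pi/2)=0$. Thus $|\alpha(s)|=|\beta(s)|$ for some $s$, and the product vanishes for a suitable $\theta$. Lemma~\ref{L1} therefore applies to the connected set of rays $D_\theta e_a(s)$.

Let $b\ne a$. Fix any signs in $B$ and put $f(s,\theta)=\ip{D_\theta e_a(s)}{BD_\theta e_b(s)}$. If $f$ had no zero, the winding number of $\theta\mapsto f(s,\theta)$ about the origin would be independent of $s$. At $s=0$ we have $e_b\perp v$, so $f=ce^{-i\theta}$ and the winding number is $-1$. At $s=\pi/2$ we have $D_\theta e_a=e_a$, so $f=c'+c''e^{i\theta}$ and the winding number is $0$ or $1$. Hence $f$ has a zero.
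\end{proof}

\section{Calculations and results}

Up to a permutation of the basis, the fifteen ways of placing two zeros in one matrix fall into the four categories of \cite{sa}:
\[
\underset{\text{Category 1}}{\begin{pmatrix}0&*&0\\ *&*&*\\ 0&*&*\end{pmatrix}}\qquad
\underset{\text{Category 2}}{\begin{pmatrix}*&*&0\\ *&0&*\\ 0&*&*\end{pmatrix}}\qquad
\underset{\text{Category 3}}{\begin{pmatrix}0&*&*\\ *&0&*\\ *&*&*\end{pmatrix}}\qquad
\underset{\text{Category 4}}{\begin{pmatrix}*&*&0\\ *&*&0\\ 0&0&*\end{pmatrix}}.
\]
The twenty ways of placing three zeros in one matrix are shown in the lower part of Table~\ref{tab}.

\begin{table}[ht]
\centering
\caption{All textures with three zeros, up to exchange of $A$ and $B$. The third column counts the placements of the zeros of $A$ related by permutations.}
\label{tab}
\medskip
\begin{tabular}{|l|c|c|l|}\hline
Type of $A$ & Zeros of $A$ & Placements & Universal?\\ \hline
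Category 1 & 11, 13 & 6 & yes, with any one zero of $B$\\
Category 2 & 22, 13 & 3 & yes, with any one zero of $B$\\
Category 3 & 11, 22 & 3 & no, with any one zero of $B$\\
Category 4 & 13, 23 & 3 & yes, with any one zero of $B$ except 33\\ \hline
Diagonal & 12, 13, 23 & 1 & yes\\
Block & 11, 13, 23 & 6 & yes\\
Fritzsch & 11, 22, 13 & 6 & yes\\
Traceless & 11, 22, 33 & 1 & no\\
Singular & 11, 22, 12 & 3 & no\\
Singular & 11, 12, 13 & 3 & no\\ \hline
\end{tabular}
\end{table}

\subsection{Texture three zero mass matrices}

\begin{theorem}\label{T1}
Every texture with at most two zeros is universal. The universal textures with three zeros are exactly those indicated in Table~\ref{tab}. No texture with four or more zeros is universal. The answer is the same if universality is demanded only for spectra whose mass ratios all lie below any fixed positive bound.
\end{theorem}

The table gives $2(36+18+15+13)=164$ universal textures out of $\binom{12}{3}=220$. Under permutations and the exchange of $A$ and $B$, they form $6+4+3+3=16$ classes.

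\begin{proof}
We first establish the positive entries of the table.

\emph{Three zeros in $A$.} The diagonal form is immediate. For the block form, take $e_3=v_3$ and take $e_1$ isotropic for $A^{(1)}$ in the plane of $v_1,v_2$. The Fritzsch form has eigenvalues $m_1,-m_2,m_3$ when
\begin{equation}\label{fr}
\begin{gathered}
A_{33}=C=m_1-m_2+m_3,\qquad |A_{12}|^2=m_1m_2m_3/C,\\
|A_{23}|^2=(m_2-m_1)(m_3-m_2)(m_1+m_3)/C,
\end{gathered}
\end{equation}
and all these quantities are positive.

\emph{Category 4.} Take $e_3=v_3$ and $e_1=v_1\cos s+v_2\sin s$, with $e_2$ completing the basis. Lemma~\ref{L3} gives a zero at any one of $B_{11},B_{12},B_{13}$. Exchanging the labels 1 and 2 gives $B_{22}$ and $B_{23}$.

For the next two categories we use $A=A^{(3)}$ and the real isotropic unit vectors
\[
x(s)\propto \frac{\sin s}{\sqrt{m_1}}\,v_1+\frac{\cos s}{\sqrt{m_2}}\,v_2+\frac{1}{\sqrt{m_3}}\,v_3 .
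\]

\emph{Category 2.} Take $e_2=x(s)$, and let $e_1,e_3$ diagonalize the form $A$ restricted to $x(s)^\perp$. This restriction has trace $m_3-m_2-m_1$. It has an eigenvalue at most $-m_1$, because $x(s)^\perp$ meets the plane of $v_1,v_2$. Its other eigenvalue is therefore at least $m_3-m_2>0$.

The two eigenvalues never cross, so the eigenvectors can be chosen continuously. Let $e_1$ belong to the negative one. Then $e_1(0)\parallel v_1$ and $e_1(\pi/2)\parallel v_2$. Lemma~\ref{L3} gives $B_{11},B_{12},B_{13}$, and exchanging the labels 1 and 3 gives $B_{33},B_{23}$. For $B_{22}$, use the vector of Lemma~\ref{L2} as $e_2$ and again diagonalize $A$ on its complement.

\emph{Category 1.} These zeros say that $Ae_1\parallel e_2$. Take $e_1=x(s)$, $e_2\parallel Ax(s)$ and $e_3=e_1\times e_2$. Then $e_3(0)\parallel v_1$ and $e_3(\pi/2)\parallel v_2$, so Lemma~\ref{L3} gives $B_{13},B_{23},B_{33}$.

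For $B_{11}$, use the vector $x$ of Lemma~\ref{L2} as $e_1$ and take $e_2\parallel Ax$. For $B_{22}$, apply Lemma~\ref{L2} to $A^{-1}$ and $B$, use the resulting vector $x$ as $e_2$, and take $e_1\parallel A^{-1}x$.

For $B_{12}$ we need a unit vector $x=e_1$ with
\begin{equation}\label{b12}
\ip{x}{Ax}=0,\qquad \ip{x}{BAx}=0 .
\end{equation}
We use the theorem of Au-Yeung and Poon \cite{ayp}: for three hermitian matrices $H_1,H_2,H_3$ of size at least three, the set of points $(\ip{x}{H_1x},\ip{x}{H_2x},\ip{x}{H_3x})$ with $\|x\|=1$ is convex. Take
\[
H_1=A,\qquad H_2=\tfrac12(BA+AB),\qquad H_3=\tfrac1{2i}(BA-AB).
\]
The vector $v_i$ gives the point $\lambda_i(1,\beta_i,0)$, where $\lambda_i$ is the signed eigenvalue and $\beta_i=\ip{v_i}{Bv_i}$. Let $\beta_k$ be the median of the three numbers $\beta_i$, so that $\beta_k=t\beta_i+(1-t)\beta_j$ with $0\le t\le1$. Choose $A=A^{(k)}$. The three points, taken with weights proportional to $1/m_k$, $t/m_i$ and $(1-t)/m_j$, average to zero. By convexity, (\ref{b12}) has a solution.

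Every texture with two zeros is contained in one of the textures just obtained, and so is universal.

We turn to the negative entries. Fix any masses with $\epsilon_1,\epsilon_2\le1/4$. The singular forms are impossible. The traceless form would give $h_a^2\le1/5$ for all $a$ by (\ref{basic}), whereas $\sum_ah_a^2=1$.

For the remaining cases, fix $V$ and let $(n_1,n_2,n_3)=(p^{-2},p^{-1},1)$ with $p\to\infty$. Suppose that the texture is realized for arbitrarily large $p$. Along a subsequence the signs are constant, the bases converge, and $B\to\pm w_3w_3^\dagger$. In the limiting basis $A$ retains its zeros, and $B_{ab}=0$ implies $w_3\perp e_a$ or $w_3\perp e_b$. It suffices to choose $w_3$ so that this cannot happen.

\emph{Category 4 with $B_{33}=0$.} Here $e_3$ is one of the $v_i$. Choose $w_3$ orthogonal to none of them.

\emph{Category 3.} Choose $0<\eta<1$ so small that
\begin{equation}\label{eta}
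\frac{\eta}{m_1^2}+\frac{1-\eta}{m_3^2}<\frac1{m_2^2},
\end{equation}
and take $w_3\propto\sqrt{(1-\eta)m_2}\,v_2+\sqrt{m_3}\,v_3$. Every unit vector $x\perp w_3$ then has $y_3=(1-\eta)y_2$. In particular $|x_3|^2\le1/4$. Since (\ref{basic}) gives $h_3^2\ge3/5$, we cannot have $e_3\perp w_3$.

Suppose that $x=e_1$ is orthogonal to $w_3$; the case of $e_2$ is identical. As $A$ is indefinite, we may change its overall sign to get $A=A^{(k)}$, so that $\det A>0$. The cofactor of $A_{11}$ is $-|A_{23}|^2$. Hence $\ip{x}{A^{-1}x}\le0$, and
\begin{equation}\label{two}
y_k=\sum_{i\ne k}y_i,\qquad \frac{y_k}{m_k^2}\le\sum_{i\ne k}\frac{y_i}{m_i^2}.
\end{equation}
Here $y_2>0$, since $v_1$ is not isotropic. For $k=1$ the two relations contradict $m_1<m_2<m_3$. For $k=3$ the first contradicts $y_3<y_2$. For $k=2$ the first gives $y_1=\eta y_2$, and the second then contradicts (\ref{eta}). So no basis vector is orthogonal to $w_3$.

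These counterexamples exist for arbitrarily small mass ratios. The claim about four or more zeros follows from Theorem~\ref{T2} below, on taking all $|V_{ij}|=1/\sqrt3$ and mass ratios so small that $\rho_A+\rho_B<1/\sqrt3$.
\end{proof}

Theorem~\ref{T1} makes the redundancy observed in \cite{sa} precise. In the form with both $(1,3)$ elements zero, \emph{any one} of the six diagonal elements can be removed exactly, without appeal to naturalness or to the data. A second one cannot be removed in general. In the parallel four zero textures of categories 1, 2 and 4, any three of the four zeros are a choice of basis. In category 3 only two are.

\subsection{Texture four zero mass matrices and beyond}

From now on all four ratios of consecutive masses are at most $1/4$. For unit vectors put
\[
d(x,x')=\sqrt{1-|\ip{x}{x'}|^2}=\|xx^\dagger-x'x'^\dagger\| .
\]
The second expression shows that $d$ obeys the triangle inequality, and that $|\ip{w}{x}|\le|\ip{w}{x'}|+d(x,x')$ for every unit vector $w$.

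\begin{lemma}\label{L4}
The matrix $A$ has at most three zeros. Moreover:
\begin{itemize}
\item[(a)] if it has one zero, then $h_a\le\rho_A$ for some $a$;
\item[(b)] if it has two zeros, then $d(e_a,v_i)\le\rho_A$ for some $a$ and $i$;
\item[(c)] if it has three zeros, then $d(e_a,v_{\sigma(a)})\le\rho_A$ for all $a$ and some permutation $\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
A nonsingular matrix with only two nonzero independent elements has, up to a permutation, only $A_{12}$ and $A_{33}$. Its eigenvalues $\pm|A_{12}|$ give degenerate masses, which is excluded. Part (a) is contained in (\ref{basic}).

(b) In category 4, $e_3$ is an eigenvector.

In category 3 we have $m_3h_a^2\le m_1|\ip{e_a}{v_1}|^2+m_2|\ip{e_a}{v_2}|^2$ for $a=1,2$. Adding the two inequalities gives
\[
d(e_3,v_3)^2=h_1^2+h_2^2\le(m_1+m_2)/m_3\le\rho_A^2 .
\]

In category 2, label the basis so that $h_1\le h_3$, and write $\epsilon=\epsilon_2$. By (\ref{basic}), both $h_1^2$ and $h_2^2$ are at most $\epsilon/(1+\epsilon)$. Hence $(1-h_3^2)/h_3^2\le2\epsilon/(1-\epsilon)$. Using (\ref{basic}) once more,
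\begin{equation}\label{h1}
h_1^2\le\epsilon^2\,\frac{1-h_3^2}{h_3^2}\le\frac{2\epsilon^3}{1-\epsilon}\le\frac{\epsilon^2}{1+\epsilon},
\end{equation}
where the last step holds for $\epsilon\le1/4$. Thus $d(e_3,v_3)^2=h_1^2+h_2^2\le\epsilon$.

In category 1, let $x=e_1$. Isotropy gives $y_2\le y_1+y_3$ for every choice of signs. Since $e_2\parallel Ax$, the numbers $|\ip{v_i}{e_2}|^2$ are proportional to $m_iy_i$. Put
\[
\tau=\frac{\epsilon_2(1+\epsilon_1)}{\epsilon_1(1+\epsilon_2)},\qquad E=\epsilon_1+\epsilon_2+\epsilon_1\epsilon_2 .
\]
If $y_3\le\tau y_1$, the squared tangent of the angle between $e_1$ and $v_1$ is
\[
\frac{\epsilon_1y_2+\epsilon_1\epsilon_2y_3}{y_1}\le\epsilon_1+\epsilon_1(1+\epsilon_2)\tau=E .
\]
If $y_3>\tau y_1$, the squared tangent of the angle between $e_2$ and $v_3$ is
\[
\frac{\epsilon_1\epsilon_2y_1+\epsilon_2y_2}{y_3}\le\epsilon_2+\frac{\epsilon_2(1+\epsilon_1)}{\tau}=E .
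\]
As $E/(1+E)\le\epsilon_1+\epsilon_2$, we obtain
\begin{equation}\label{alt}
d(e_1,v_1)\le\rho_A\qquad\text{or}\qquad d(e_2,v_3)\le\rho_A .
\end{equation}

(c) The singular and traceless forms were excluded above, and the diagonal form is trivial. In the block form, $e_3$ is an eigenvector and $e_1$ is isotropic in the plane of $v_i,v_j$ for some $i<j$. Then $d(e_1,v_i)^2=d(e_2,v_j)^2=m_i/(m_i+m_j)\le\rho_A^2$.

In the Fritzsch form, the estimate for category 3 gives $d(e_3,v_3)\le\rho_A$. Next, $A_{22}=0$ gives $h_2^2\le\epsilon_2$. Also $(A^{-1})_{22}=0$, because $Ae_1\parallel e_2$, so (\ref{basic}) applied to $A^{-1}$ gives $|\ip{e_2}{v_1}|^2\le\epsilon_1$. Thus $d(e_2,v_2)\le\rho_A$. Finally, $h_2^2\le1/4<1-\rho_A^2$ rules out the second alternative in (\ref{alt}), and so $d(e_1,v_1)\le\rho_A$.
\end{proof}

Write $s_{ij},c_{ij}$ for the sines and cosines in the standard parametrization of $V$. Then $|V_{13}|=s_{13}$, $|V_{33}|=c_{13}c_{23}$ and $|V_{11}|=c_{13}c_{12}$. The Jarlskog invariant \cite{jarlskog} is $J=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta$. Put
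\begin{equation}
\kappa=\rho_A+\rho_B=\sqrt{\frac{m_u}{m_c}+\frac{m_c}{m_t}}+\sqrt{\frac{m_d}{m_s}+\frac{m_s}{m_b}}\;.
\end{equation}

\begin{theorem}\label{T2}
Let all ratios of consecutive masses be at most $1/4$, and let the hermitian mass matrices have together $z\ge4$ zeros, in any positions. Then $z\le6$, and the rows and columns of $V$ can be ordered so that
\[
s_{13}\le\kappa\ \ (z=4),\qquad s_{13},s_{23}\le\kappa\ \ (z=5),\qquad s_{13},s_{23},s_{12}\le\kappa\ \ (z=6).
\]
Consequently
\begin{equation}\label{J}
|J|\le2^{\,z-6}\,\kappa^{\,z-3}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{L4}, each matrix has at most three zeros. Let $A$ have at least as many zeros as $B$.

For $z=4$ we find a basis vector $e_a$ and eigenvectors $v$ of $A$ and $w$ of $B$ with
\[
d(e_a,v)\le\rho_A,\qquad|\ip{e_a}{w}|\le\rho_B .
\]
If the zeros are split as $3+1$, apply (a) to $B$ and then (c) to $A$. If they are split as $2+2$, part (b) gives $d(e_a,v)\le\rho_A$ and $d(e_b,w')\le\rho_B$. Take $w=w'$ if $a\ne b$, and take for $w$ another eigenvector of $B$ if $a=b$. In both cases $|\ip{v}{w}|\le\kappa$. Place this element at position $(1,3)$.

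For $z=5$, parts (b) and (c) give eigenvectors $w$ and $v$ close to the same basis vector, so that $d(v,w)\le\kappa$. Placing this element at $(3,3)$ gives $1-c_{13}^2c_{23}^2\le\kappa^2$.

For $z=6$, part (c) gives three such pairs, in different rows and columns. Placing them on the diagonal gives in addition $1-c_{13}^2c_{12}^2\le\kappa^2$.

The bound (\ref{J}) follows from the formula for $J$ and $s_{ij}c_{ij}\le1/2$.
\end{proof}

The theorem is sharp in three respects.

\emph{The number of small angles.} Suppose that the $z-3$ angles named in the theorem vanish. Then $z$ zeros can be realized, for any masses. If $\ip{v}{w}=0$, take $e_1=v$ and $e_3=w$, which gives $A_{12}=A_{13}=B_{13}=B_{23}=0$. If two or three angles vanish, the eigenbasis of $A$ gives five or six zeros. So, as the mass ratios tend to zero, the set of mixing matrices admitting $z$ zeros shrinks exactly to the set with $z-3$ vanishing angles in some ordering.

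\emph{The exponent in (\ref{J}).} Let all four ratios equal $\epsilon\to0$, so that $\kappa=\sqrt{8\epsilon}$. Let $B$ be real, with $O_{aj}=\ip{e_a}{w_j}$ real. Let $v_3=e_2$ and $v_1=e_1\cos\theta+ie_3\sin\theta$, so that $A_{12}=A_{23}=0$. Evaluating $J$ from the rows of $V$ belonging to $v_1$ and $v_3$ gives, as in \cite{bbhl},
\[
|J|=|\sin\theta\cos\theta\;O_{21}O_{22}O_{23}| .
\]
\begin{itemize}
\item For $z=4$, take $\theta=\pi/4$ and $B=B^{(3)}$ in category 2, with the isotropic vector $e_2\propto w_1+w_2+\sqrt{\epsilon+\epsilon^2}\,w_3$. Then $|J|\sim\sqrt{\epsilon/32}$.
\item For $z=5$, take $\theta=\pi/4$ and $B$ in the Fritzsch form (\ref{fr}). Its eigenvalues $\lambda_j$ give $O_{2j}^2=\lambda_j(\lambda_j-C)/\prod_{k\ne j}(\lambda_j-\lambda_k)$, so that $O_{21}^2\sim O_{23}^2\sim\epsilon$. Then $|J|\sim\epsilon/2$.
\item For $z=6$, keep this $B$ and take $A=A^{(1)}$ with $\tan^2\theta=\epsilon$, so that also $A_{11}=0$. Then $|J|\sim\epsilon^{3/2}$.
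\end{itemize}
In each case $|J|$ is of the order $\kappa^{z-3}$.

\emph{The coefficient for four zeros.} Take the masses $(\epsilon^3,\epsilon,1)$ in both sectors, and fix $0<\varphi<\pi/2$. Put $A=A^{(3)}$ in real category 2 form, with
\[
e_2\propto v_1\sin\varphi+v_2\cos\varphi+v_3\sqrt{\epsilon\cos^2\varphi+\epsilon^3\sin^2\varphi}\,.
\]
Choose the labels and signs of the basis so that $v_3=(h_1,h_2,h_3)$ with $h_1\le h_3$. Let $B$ be the same matrix with the indices 2 and 3 exchanged. By (\ref{h1}),
\[
V_{33}=h_1^2+2h_2h_3\sim2\sqrt\epsilon\cos\varphi\sim\kappa\cos\varphi .
\]
The other eight moduli $|V_{ij}|$ tend to nonzero products of $\sin\varphi$ and $\cos\varphi$. Since $\varphi$ may be arbitrarily small, the bound $s_{13}\le\kappa$ cannot be replaced by $s_{13}\le c\kappa$ with any $c<1$.

Finally, the masses at the $M_Z$ scale \cite{hz} give
\[
\frac{m_u}{m_c}\simeq0.0020,\qquad\frac{m_c}{m_t}\simeq0.0037,\qquad\frac{m_d}{m_s}\simeq0.050,\qquad\frac{m_s}{m_b}\simeq0.019,
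\]
and hence $\kappa\simeq0.34<1/\sqrt3$. So, even with the masses fixed at their measured values, a mixing matrix with all $|V_{ij}|$ above this $\kappa$ cannot be reproduced by \emph{any} hermitian texture with four zeros. The measured CKM angles do satisfy the bounds of Theorem~\ref{T2}. These bounds are necessary conditions, and they do not decide whether a particular texture fits the data.

\section{Summary and Conclusions}

We have found the complete set of hermitian textures to which the most general quark mass matrices can be reduced by WB transformations. The largest number of zeros is three, and it is reached by exactly 164 textures in sixteen classes. Restricting to hierarchical spectra does not enlarge this set. In particular, one of the two $(1,1)$ elements discarded in \cite{sa} is exactly redundant, for all masses and mixings.

A fourth zero is always a physical assumption, and part of its content is common to all textures. Each zero beyond the third forces one more mixing angle below $\kappa$ and suppresses the largest possible CP violation by the square root of a mass ratio. A small mixing angle is thus a consequence of having four zeros at all, and is not special to the Fritzsch-like placement.

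\end{document}
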